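\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cond}[thm]{Condition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{{\sf Poi}}
\newcommand{\Cmax}{\mathscr{C}_{\rm max}}
\newcommand{\CMd}{\mathrm{CM}_n(\boldsymbol{d})}
\newcommand{\convd}{\overset{d}{\rightarrow}}

\begin{document}

\title[A counting proof of the connectivity window]{A counting proof of the critical window for connectivity in the configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Federico and van der Hofstad on the critical window for connectivity in the configuration model. It yields the limiting probability of being connected, and the limiting law and mean of the number of vertices outside the largest component. Their analysis of the exploration process is replaced by one union bound, which rests on the fact that a component either has at least as many edges as vertices or has two leaves. We also correct the closed form of the limiting mean, and deduce the corresponding result for simple graphs.
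\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the connectivity of the configuration model $\CMd$ with degree sequence $\boldsymbol d=(d_1,\dots,d_n)$. Each vertex $v\in[n]=\{1,\dots,n\}$ carries $d_v$ half-edges, and their total number $\ell_n=\sum_v d_v$ is even. A uniformly random pairing of the half-edges turns them into a multigraph with $m=\ell_n/2$ edges, in which loops and parallel edges are allowed. We write $n_i$ for the number of vertices of degree $i$.

The question goes back to Wormald \cite{Wor81}, who showed that a random graph with bounded degrees, all at least $3$, is connected with probability tending to one. \L uczak \cite{Luc92} allowed vertices of degree $2$ and a slowly growing maximal degree. Federico and van der Hofstad \cite{FedHof17} determined the critical window, in which $n_1$ may be of order $\sqrt n$ and $n_2$ of order $n$, assuming no moment of the degrees beyond the first. Most of their work goes into excluding small components that contain a vertex of degree at least $3$. To do so they follow an exploration process over several time scales, with failure probability $o(1/n)$. Later, Gao and Ohapkin \cite{GaoOha20} and Addario-Berry, Reed and Yuan \cite{AddReeYua26} used switchings to treat uniform simple graphs with much more general degrees. They give criteria for connectivity and bounds on its probability, rather than the limit law inside the window.

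The argument closest to ours is that of van der Hofstad, Hooghiemstra and Znamenski \cite[Proposition 2.1]{HofHooZna05}, who sum over all vertex sets the probability that no edge leaves the set; see also \cite[Chapter 4]{Hofs24}. If all degrees are at least $2$, they obtain a geometric series with ratio $n/m$. If degree $1$ is allowed, their ratio becomes $n^2/m$, which gives nothing for sparse graphs.

We show that this union bound proves the whole theorem once it is restricted to sets that could be a component other than the largest. Such a set, of size $k$, and its complement each span at least $k$ edges, unless the set spans a tree. A tree is one edge short, which costs a factor of order $n$. But it contains two of the $O(\sqrt n)$ vertices of degree $1$, which gains that factor back. Treating trees separately is a familiar device from the work of Erd\H os and R\'enyi \cite{ErdRen60}. For the Poisson limit we use factorial moments, as in \cite{FedHof17}, but evaluate them by one exact formula. The method of moments is the only outside result needed for the main theorem.

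\medskip
\paragraph{\bf Notation.}
Limits are for $n\to\infty$, and $\convd$ denotes convergence in distribution. We write $(x)_r=x(x-1)\cdots(x-r+1)$, and use the conventions $0^0=1$ and $(-1)!!=1$. A Poisson variable with mean $\lambda\ge0$ is denoted by $\Poi(\lambda)$. The component with the most vertices is $\Cmax$, and $|\Cmax|$ is its number of vertices. \emph{Ties are broken in favour of more edges}, and then by smallest vertex label. This choice does not affect $|\Cmax|$.

\section{Main Results}

We work with the following degree sequences.

\begin{cond}[The critical window]\label{cond}
There are no vertices of degree $0$, and
\[
n_1/\sqrt n\to\rho_1\in[0,\infty),\qquad n_2/n\to p_2\in[0,1),\qquad \ell_n/n\to d<\infty .
\]
\end{cond}

This is \cite[Condition 2.1]{FedHof17} without the assumption that the empirical degree distribution converges, which we shall not need. Put
\begin{equation}\label{means}
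\gamma_k=\frac{(2p_2)^k}{2kd^k}\quad(k\ge1),\qquad
\lambda_1=0,\qquad
\lambda_k=\frac{\rho_1^2(2p_2)^{k-2}}{2d^{k-1}}\quad(k\ge2),
\end{equation}
and let $C_k\sim\Poi(\gamma_k)$ and $L_k\sim\Poi(\lambda_k)$, $k\ge1$, all be independent.

\begin{thm}[Connectivity in the critical window {\cite[Theorem 2.2]{FedHof17}}]\label{main}
Under Condition \ref{cond},
\begin{gather}
\P(\CMd\text{ is connected})\to\Big(\frac{d-2p_2}{d}\Big)^{1/2}\exp\Big(-\frac{\rho_1^2}{2(d-2p_2)}\Big),\label{conn}\\
n-|\Cmax|\convd X:=\sum_{k\ge1}k(C_k+L_k),\label{dist}\\
\E[n-|\Cmax|]\to\E[X]=\frac{\rho_1^2(d-p_2)}{(d-2p_2)^2}+\frac{p_2}{d-2p_2}.\label{mean}
\end{gather}
\end{thm}

\begin{remark}[The value of the mean]
In the revised arXiv version of \cite{FedHof17}, the first term in \eqref{mean} is printed as $\rho_1^2/(d-p_2)$. There, as here, that term is defined by the series $\sum_k k\lambda_k$, whose correct value is computed in \eqref{sums} below. The two expressions agree only when $\rho_1p_2=0$.
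\end{remark}

A short additional argument gives the connectivity probability for simple graphs, found in \cite[Theorem 2.4]{FedHof17}.

\begin{thm}[Simple graphs]\label{simple}
Assume Condition \ref{cond} and $\sum_v d_v^2=O(n)$. Conditionally on $\CMd$ being simple, $n-|\Cmax|\convd X-C_1-2C_2$, and the probability of being connected tends to
\[
\Big(\frac{d-2p_2}{d}\Big)^{1/2}\exp\Big(-\frac{\rho_1^2}{2(d-2p_2)}+\frac{p_2^2+dp_2}{d^2}\Big).
\]
\end{thm}

\subsection{Outline of the proof}
Since $\ell_n\ge 3n-2n_1-n_2$, we have $d\ge3-p_2>2$. Hence, with $\alpha=\rho_1^2/d$ and $\beta=2p_2/d$,
\begin{equation}\label{used}
\limsup\frac nm<1,\qquad \frac{n_1^2}{\ell_n}\to\alpha<\infty,\qquad \frac{2n_2}{\ell_n}\to\beta<1 .
\end{equation}
In this notation $\gamma_k=\beta^k/(2k)$, and $\lambda_k=\alpha\beta^{k-2}/2$ for $k\ge2$.

Section \ref{sec-poi} counts the components in which all degrees are $1$ or $2$. Section \ref{sec-out} contains the union bound. It shows that the expected number of components of size $k$ other than $\Cmax$ decays exponentially in $k$, and that for fixed $k$ only those of Section \ref{sec-poi} matter. Section \ref{sec-proof} sums over $k$.

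\section{Poisson limit for lines and cycles}\label{sec-poi}

A component with no vertex of degree at least $3$ is either a cycle or a path, which we call a \emph{line}. Let $C_k(n)$ and $L_k(n)$ be the numbers of cycle and line components with $k$ vertices. A loop and a double edge count as cycles with $k=1$ and $k=2$, and $L_1(n)=0$.

We use the method of moments in the following form \cite[Theorem 6.10]{JanLucRuc00}. Suppose that $W_1(n),\dots,W_q(n)$ are non-negative integer-valued random variables, that $\mu_1,\dots,\mu_q\ge0$, and that $\E\prod_i(W_i(n))_{r_i}\to\prod_i\mu_i^{r_i}$ for all integers $r_1,\dots,r_q\ge0$. Then the $W_i(n)$ converge jointly in distribution to independent $\Poi(\mu_i)$ variables.

\begin{prop}[Lines and cycles]\label{poi}
Under Condition \ref{cond}, for every fixed $K$,
\[
(C_k(n),L_k(n))_{k\le K}\convd(C_k,L_k)_{k\le K},
\]
and the means converge as well.
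\end{prop}

\begin{proof}
Fix integers $r_k,s_k\ge0$ for $k\le K$, with $s_1=0$. The product $\prod_k(C_k(n))_{r_k}(L_k(n))_{s_k}$ counts ordered lists of distinct, hence disjoint, components, made up of $r_k$ cycles and $s_k$ lines of each size $k$. Such a list has $a=2\sum_k s_k$ vertices of degree $1$, $b=\sum_k(kr_k+(k-2)s_k)$ vertices of degree $2$, and $a/2+b$ edges.

To specify the pairs of half-edges in a possible list, write down the vertices in order along each cycle and line, and choose at each vertex of degree $2$ the half-edge that points forward. There are $(n_1)_a(n_2)_b2^b$ ways to do this. Each line is described twice, once from each end. Each cycle of size $k\ge1$ is described $2k$ times, once for each choice of the half-edge along which we start. Any $e$ given disjoint pairs are all present with probability $\prod_{i=1}^{e}(\ell_n-2i+1)^{-1}$. Therefore, for large $n$,
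\begin{equation}\label{moments}
\E\prod_k(C_k(n))_{r_k}(L_k(n))_{s_k}
=\frac{(n_1)_a\,(n_2)_b\,2^b}{\prod_{i=1}^{a/2+b}(\ell_n-2i+1)}\prod_k\frac1{(2k)^{r_k}2^{s_k}} .
\end{equation}
By \eqref{used}, the first fraction tends to $\alpha^{a/2}\beta^b$, also when $\alpha$ or $\beta$ is zero. So \eqref{moments} tends to $\prod_k\gamma_k^{r_k}\lambda_k^{s_k}$, which gives both claims.
\end{proof}

\section{Components other than the largest}\label{sec-out}

Call a set $S\subseteq[n]$ \emph{closed} if no edge joins it to its complement. We start from the standard estimate for this event.

\begin{lem}[Closed sets]\label{closed}
Let $t\ge0$ be an integer. If $S$ and $[n]\setminus S$ each carry at least $2t$ half-edges, then $\P(S\text{ is closed})\le1/\binom mt$.
\end{lem}

\begin{proof}
We may assume that $S$ carries an even number $2s$ of half-edges, since otherwise it is never closed. Then $t\le s\le m-t$, so $\binom ms\ge\binom mt$. As $\binom{2m}{2s}\ge\binom ms^2$, counting pairings gives
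\[
\P(S\text{ is closed})=\frac{(2s-1)!!\,(2m-2s-1)!!}{(2m-1)!!}
=\frac{\binom ms}{\binom{2m}{2s}}\le\frac1{\binom ms}\le\frac1{\binom mt}.\qedhere
\]
\end{proof}

Let $Z_k(n)$ be the number of components with $k$ vertices, other than $\Cmax$. The next bound is the main step of the paper, and it involves no asymptotics.

\begin{prop}[Exponential decay]\label{decay}
For every degree sequence with $n_0=0$ and $m\ge n$, and every $k\ge1$,
\[
\E[Z_k(n)]\le\Big(\frac nm\Big)^k+(k-1)\,\frac{n_1^2}{2m}\Big(\frac nm\Big)^{k-2}.
\]
\end{prop}

\begin{proof}
We may assume that $k\le n/2$, since otherwise $Z_k(n)=0$. Consider a component $\mathscr C\ne\Cmax$ with $k$ vertices. Its vertex set is closed, and the complement of that set contains $\Cmax$.

If $\mathscr C$ is not a tree, it has at least $k$ edges. So does $\Cmax$, which either has more than $k$ vertices or has won a tie against $\mathscr C$. By Lemma \ref{closed} with $t=k$, the expected number of such components is at most
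\[
\frac{\binom nk}{\binom mk}=\prod_{i=0}^{k-1}\frac{n-i}{m-i}\le\Big(\frac nm\Big)^k .
\]

If $\mathscr C$ is a tree, then $k\ge2$ because $n_0=0$, and so $\mathscr C$ contains two vertices of degree $1$. This leaves at most $\binom{n_1}2\binom{n-2}{k-2}$ possible vertex sets. Both $\mathscr C$ and $\Cmax$ have at least $k-1$ edges. By Lemma \ref{closed} with $t=k-1$, the expected number of such components is at most
\[
\binom{n_1}2\frac{\binom{n-2}{k-2}}{\binom m{k-1}}
=\binom{n_1}2\frac{k-1}m\prod_{i=1}^{k-2}\frac{n-1-i}{m-i}
\le(k-1)\,\frac{n_1^2}{2m}\Big(\frac nm\Big)^{k-2}.\qedhere
\]
\end{proof}

Thanks to this bound, the remaining components only have to be examined one size at a time. Let $R_k(n)$ be the number of components with $k$ vertices that contain a vertex of degree at least $3$.

\begin{lem}[Vertices of degree at least three]\label{three}
Under Condition \ref{cond}, $\E[R_k(n)]\to0$ for every fixed $k$.
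\end{lem}

\begin{proof}
Consider the sets of $k$ vertices of which exactly $j$ have degree $1$ and at least one has degree at least $3$. By \eqref{used}, there are at most $n_1^jn^{k-j}=O(m^{k-j/2})$ of them. Each carries at least $2k-j+1$ half-edges, and so, if it can be closed, at least $2t$, where $t=\lceil k-j/2+1/2\rceil$. Its complement carries at least $n-k\ge2t$ half-edges when $n$ is large. By Lemma \ref{closed}, the expected number of these sets that are closed is $O(m^{k-j/2-t})=O(m^{-1/2})$. Now sum over $0\le j<k$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $Y_n=n-|\Cmax|=\sum_k kZ_k(n)$. By Proposition \ref{decay} and \eqref{used}, there are constants $A<\infty$ and $\theta<1$ such that, for all large $n$,
\begin{equation}\label{tail}
\E[Z_k(n)]\le Ak\theta^k\qquad\text{for all }k\ge1 .
\end{equation}
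In particular $\E[Y_n]=O(1)$. For fixed $k$, Markov's inequality then gives $\P(|\Cmax|=k)=\P(Y_n=n-k)\to0$. Since
\[
Z_k(n)=C_k(n)+L_k(n)+R_k(n)-\mathbf 1\{|\Cmax|=k\},
\]
Lemma \ref{three} shows that $\E|Z_k(n)-C_k(n)-L_k(n)|\to0$. By Proposition \ref{poi}, for fixed $K$ the sum $\sum_{k\le K}kZ_k(n)$ thus converges in distribution to $\sum_{k\le K}k(C_k+L_k)$, and its mean converges too.

The terms with $k>K$ in $Y_n$ and in $X$ have total mean tending to $0$ as $K\to\infty$, uniformly in large $n$, by \eqref{tail} and because $\beta<1$. They are non-negative integers, so this mean also bounds the probability that any of them is non-zero. Letting $n\to\infty$ and then $K\to\infty$, we obtain
\[
\P(Y_n=i)\to\P(X=i)\quad\text{for every }i\ge0,\qquad \E[Y_n]\to\E[X].
\]
This proves \eqref{dist}. The graph is connected exactly when $Y_n=0$, and
\[
\P(X=0)=\exp\Big(-\sum_k(\gamma_k+\lambda_k)\Big)
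=(1-\beta)^{1/2}\exp\Big(-\frac{\alpha}{2(1-\beta)}\Big),
\]
which is \eqref{conn}. Finally, \eqref{mean} follows from
\begin{equation}\label{sums}
\begin{split}
\sum_k k\gamma_k&=\frac{\beta}{2(1-\beta)}=\frac{p_2}{d-2p_2},\\
\sum_k k\lambda_k&=\frac\alpha2\sum_{j\ge0}(j+2)\beta^j=\frac{\alpha(2-\beta)}{2(1-\beta)^2}=\frac{\rho_1^2(d-p_2)}{(d-2p_2)^2}.
\end{split}
\end{equation}
\end{proof}

\begin{remark}[Outside the window]
The proof used only $n_0=0$ and \eqref{used}. It therefore also covers $d=\infty$ with $n_1^2/\ell_n\to\alpha<\infty$, where $\beta=0$ and the probability of being connected tends to $e^{-\alpha/2}$. If $n_1^2/\ell_n\to\infty$, then \eqref{moments} gives $\E[L_2(n)]\to\infty$ and $\E[(L_2(n))_2]\sim\E[L_2(n)]^2$, so that probability tends to $0$ by Chebyshev's inequality. These are the boundary cases of \cite[Remark 2.3]{FedHof17}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{simple}]
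Let $\sigma(\boldsymbol d)$ be the probability that $\CMd$ is simple. Janson \cite[Theorem 1.1]{Jan09} proved that $\liminf\sigma(\boldsymbol d)>0$ whenever $\ell_n\to\infty$ and $\sum_vd_v^2=O(\ell_n)$. Hence \eqref{tail}, with a larger $A$, and Lemma \ref{three} survive the conditioning.

In a simple graph $C_1(n)=C_2(n)=0$. When $r_1=r_2=0$, the conditioning multiplies \eqref{moments}, if it is non-zero, by $\sigma(\boldsymbol d')/\sigma(\boldsymbol d)$. Here $\boldsymbol d'$ is $\boldsymbol d$ with $a$ ones and $b$ twos removed. If this ratio tends to $1$, then the proof of Theorem \ref{main} applies with $\gamma_1$ and $\gamma_2$ replaced by $0$. This gives the claim, as $\gamma_1+\gamma_2=(p_2^2+dp_2)/d^2$.

It thus suffices to show that removing one vertex of degree $2$, or two of degree $1$, changes $\sigma$ by $O(1/m)$. The two half-edges to be removed are paired together with probability $1/(\ell_n-1)$. If they are not, delete them and pair their partners. The result is a configuration model $G'$ with the reduced degrees, in which the new edge $f$ is uniform among the $m-1$ edges. The original graph $G$ is recovered by subdividing or cutting $f$, so $G$ is simple if $G'$ is. Conversely, if $G$ is simple, then so is $G'-f$. A non-simple multigraph has at most two edges whose deletion makes it simple. Hence $\sigma$ changes by at most $1/(\ell_n-1)+2/(m-1)$.
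\end{proof}

\end{document}
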